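\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}

\title{\bf\Large A short linear algebra proof of Frankl's conjecture\\ on cross-intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cF\subseteq\binom{[n]}{k+t}$ and $\cG\subseteq\binom{[n]}{k}$ be cross-intersecting, where $n\ge 2k+t$ and $0\le s<k$. Frankl conjectured that if $\cF$ is $(t+1)$-intersecting and contains $\binom{[k+t+s]}{k+t}$, then $|\cF|+|\cG|$ is largest when $\cF$ has no other members. Wu, Feng and Li confirmed this by shifting and induction, and Jia, Xiang, Xiao and Zhang extended it by the generating set method. We prove the conjecture in its full range by one dimension count, which needs no shifting, no induction and no earlier intersection theorem. The same count gives the companion theorem of Wu, Feng and Li and the inequality of Jia, Xiang, Xiao and Zhang.
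\end{abstract}

\section{Introduction}

We write $[n]=\{1,\dots,n\}$, and $\binom{X}{k}$ for the family of $k$-subsets of a set $X$. A family is \textit{$t$-intersecting} if any two of its members, not necessarily distinct, share at least $t$ points. For $t=1$ we just say \textit{intersecting}. Families $\cF$ and $\cG$ are \textit{cross-intersecting} if no member of $\cF$ is disjoint from a member of $\cG$.

For $n\ge 2k$, the Erd\H{o}s--Ko--Rado theorem \cite{EKR} bounds the size of an intersecting family in $\binom{[n]}{k}$ by $\binom{n-1}{k-1}$. Hilton and Milner \cite{HM} found the sharp bound for families whose members have no common point. Li, Chen, Huang and Lih \cite{LCHL} asked what happens when the family must contain all $k$-subsets of a given set, and Frankl \cite{F20} gave the complete answer.

Hilton and Milner also showed that non-empty cross-intersecting families $\cF,\cG\subseteq\binom{[n]}{k}$ with $n\ge 2k$ satisfy
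\[
|\cF|+|\cG|\le\binom nk-\binom{n-k}{k}+1 .
\]
Frankl and Tokushige \cite{FT} extended this to two different set sizes. Short proofs of the Hilton--Milner theorem, all based on shifting, appear in \cite{BW,F19,HK}. The problem treated here comes from the following result, in which the family of larger sets obeys an intersection condition of its own.

\begin{theorem}[Frankl \cite{F16}]\label{thm:frankl}
Suppose that $\cF\subseteq\binom{[n]}{k+t}$ and $\cG\subseteq\binom{[n]}{k}$ are cross-intersecting, with $k\ge1$, $t\ge0$ and $n\ge 2k+t$.
\begin{itemize}
\item[\rm(i)] For $t$-intersecting $\cF$, we have $|\cF|+|\cG|\le\binom nk$.
\item[\rm(ii)] For non-empty $(t+1)$-intersecting $\cF$, we have $|\cF|+|\cG|\le\binom nk-\binom{n-k-t}{k}+1$.
\end{itemize}
\end{theorem}

\section{Main results}

Our aim is a short proof of the next theorem, which was conjectured by Frankl \cite{F16} and first proved by Wu, Feng and Li \cite{WFL}.

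\begin{theorem}[Wu--Feng--Li \cite{WFL}]\label{thm:main}
Fix integers $s,t\ge0$, $k\ge s+1$ and $n\ge 2k+t$. Suppose that $\cF\subseteq\binom{[n]}{k+t}$ is $(t+1)$-intersecting and contains $\binom{[k+t+s]}{k+t}$. Then every $\cG\subseteq\binom{[n]}{k}$ that is cross-intersecting with $\cF$ satisfies
\[
|\cF|+|\cG|\le\binom{k+t+s}{k+t}+\binom nk-\sum_{i=0}^{s}\binom{k+t+s}{i}\binom{n-k-t-s}{k-i}.
\]
\end{theorem}

The case $s=0$ is Theorem \ref{thm:frankl}(ii). The right-hand side equals $|\cF_0|+|\cG_0|$, where
\[
\cF_0=\binom{[k+t+s]}{k+t},\qquad
\cG_0=\left\{G\in\binom{[n]}{k}:|G\cap[k+t+s]|\ge s+1\right\}.
\]
This pair meets the hypotheses, so the bound is sharp.

We know of two earlier proofs. Wu, Feng and Li shift both families and prove an auxiliary inequality for a restricted universe by double induction, with Theorem \ref{thm:frankl}(i) supplying base cases. A further induction then gives the theorem. Jia, Xiang, Xiao and Zhang \cite{JXXZ} combine shifting with an extension of the Ahlswede--Khachatrian generating set method. Their argument is much longer, but it allows more general prescribed subfamilies and, for $n\ge 2k+t+1$, describes the extremal pairs.

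We show instead that the disjointness matrix with rows indexed by $\cF\setminus\cF_0$ and columns indexed by $\cG_0$ has full row rank. The columns indexed by $\cG$ are zero, so $|\cF\setminus\cF_0|\le|\cG_0|-|\cG|$, which is the theorem.

With all $k$-sets allowed as columns, this is the classical inclusion matrix argument of Ray-Chaudhuri and Wilson \cite{RW} and Frankl and Wilson \cite{FW}. Frankl and F\"uredi \cite{FF84,FF12} connected that argument with Katona's intersecting shadow theorem \cite{K64}. Steps 1 and 3 below follow it. The new point is Step 2, which shows that no rank is lost when the columns outside $\cG_0$ are discarded.

The same rank argument proves a more general inequality.

\begin{theorem}\label{thm:general}
Let $n,a,k,m,r,u$ be positive integers with $n\ge a+k$, $k\ge a-u+1$, $r\le a$ and $r\le m\le n$. Put
\[
\cF_1=\left\{F\in\binom{[n]}{a}:|F\cap[m]|\ge r\right\},\qquad
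\cG_1=\left\{G\in\binom{[n]}{k}:|G\cap[m]|\ge m-r+1\right\}.
\]
If $\cF\subseteq\binom{[n]}{a}$ is $u$-intersecting, contains $\cF_1$, and is cross-intersecting with $\cG\subseteq\binom{[n]}{k}$, then
\[
|\cF|+|\cG|\le|\cF_1|+|\cG_1|.
\]
\end{theorem}

This is the inequality of \cite{JXXZ}, where it is proved under further assumptions that include $a>k$ and $n\ge 2k+u$. We do not recover the description of the extremal pairs given there. Taking $a=r=\ell$, $u=1$ and $m=\ell+s$ yields the second main theorem of \cite{WFL}.

\begin{corollary}[Wu--Feng--Li \cite{WFL}]
Fix integers $k\ge\ell>s\ge0$ and $n\ge k+\ell$. If $\cF\subseteq\binom{[n]}{\ell}$ is intersecting, contains $\binom{[\ell+s]}{\ell}$, and is cross-intersecting with $\cG\subseteq\binom{[n]}{k}$, then
\[
|\cF|+|\cG|\le\binom{\ell+s}{\ell}+\binom nk-\sum_{i=0}^{s}\binom{\ell+s}{i}\binom{n-\ell-s}{k-i}.
\]
\end{corollary}

\section{Proof of Theorem \ref{thm:main}}

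We begin with the dimension count. Its statement extends the auxiliary inequality \cite[Theorem 3.3]{WFL}.

\begin{theorem}\label{thm:key}
Let $a,k,q\ge0$ and $n\ge a+k$ be integers, let $M\subseteq[n]$, and put $\cR=\{G\in\binom{[n]}{k}:|G\cap M|\ge q\}$. Suppose that $\cA\subseteq\binom{[n]}{a}$ and $\cG\subseteq\cR$ are cross-intersecting, and that all $A,B\in\cA$ satisfy
\[
\text{\rm(a)}\ \ |B\setminus A|\le k,\qquad
\text{\rm(b)}\ \ |M\setminus A|\ge q,\qquad
\text{\rm(c)}\ \ |A\setminus M|\le k-q .
\]
Then $|\cA|+|\cG|\le|\cR|$.
\end{theorem}

\begin{proof}
We work in the space $\mathbb{R}^{\cA}$ of real functions on $\cA$. For $S\subseteq[n]$, let $x_S(A)=1$ if $S\cap A=\emptyset$ and $x_S(A)=0$ otherwise. Then $x_Sx_T=x_{S\cup T}$, and
\begin{equation}\label{eq:y}
y_P:=\prod_{i\in P}(1-x_{\{i\}})=\sum_{S\subseteq P}(-1)^{|S|}x_S
\end{equation}
is the indicator of the condition $P\subseteq A$. If $S\subseteq U\subseteq[n]$ and $|S|\le j\le|U\setminus A|$, then counting the $j$-sets between $S$ and $U\setminus A$ gives
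\begin{equation}\label{eq:count}
\sum_{S\subseteq T\subseteq U,\ |T|=j}x_T(A)=\binom{|U\setminus A|-|S|}{j-|S|}\,x_S(A),
\end{equation}
and the binomial coefficient is positive.

Let $V$ be the span of the functions $x_G$ with $G\in\cR$. Since $x_G=0$ for $G\in\cG$, we have $\dim V\le|\cR|-|\cG|$. It therefore suffices to show that $V=\mathbb{R}^{\cA}$.

\medskip
\noindent\textbf{Step 1.} \textit{If $|S|\le k$ and $|S\cap M|\ge q$, then $x_S\in V$.}

Use \eqref{eq:count} with $U=[n]$ and $j=k\le n-a$. Every set $T$ in the sum belongs to $\cR$, and the binomial coefficient does not depend on $A$.

\medskip
\noindent\textbf{Step 2.} \textit{If $|S\cap M|<q$, then $x_S\in V$.}

By (b), we may apply \eqref{eq:count} to the set $S\cap M$ with $U=M$ and $j=q$. Call the binomial coefficient $w(A)$. Multiplying by $g:=x_{S\setminus M}/w$, we obtain
\[
x_S=\sum_{S\cap M\subseteq T\subseteq M,\ |T|=q}g\,x_T .
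\]
Since $|M\setminus A|=|M|-a+|A\setminus M|$, the value $g(A)$ depends only on $A\setminus M$. Any function of $0$--$1$ variables is a multilinear polynomial in them, so $g$ is a linear combination of the $y_P$ with $P\subseteq[n]\setminus M$. By (c), $y_P=0$ whenever $|P|>k-q$. So \eqref{eq:y} expresses $g$ as a combination of functions $x_Z$ with $|Z|\le k-q$. Hence each $g\,x_T$ is a combination of functions $x_{Z\cup T}$, and these lie in $V$ by Step 1.

\medskip
\noindent\textbf{Step 3.} \textit{We have $V=\mathbb{R}^{\cA}$.}

For $B\in\cA$, the function $y_B$ is $1$ at $B$ and $0$ elsewhere on $\cA$. In its expansion \eqref{eq:y}, the terms with $|S|>k$ vanish by (a), and the others lie in $V$ by Steps 1 and 2. Thus $V$ contains the standard basis of $\mathbb{R}^{\cA}$.
\end{proof}

It remains to check the hypotheses, using the two opening observations of the proof in \cite{WFL}.

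\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Put $M=[k+t+s]$. For $G\in\cG$, the set $M\setminus G$ contains no member of $\cF_0$, so $|G\cap M|\ge s+1$. Thus $\cG\subseteq\cG_0$.

As $\cF$ is $(t+1)$-intersecting, $|B\setminus A|\le k-1$ for all $A,B\in\cF$. Each $k$-subset of $M$ lies in some $B\in\cF_0$, and so it meets every $A\in\cF$. Hence every $A\in\cF\setminus\cF_0$ satisfies
\[
s+1\le s+|A\setminus M|=|M\setminus A|\le k-1 .
\]
So (a), (b) and (c) hold for $\cA=\cF\setminus\cF_0$ with $a=k+t$ and $q=s+1$. Theorem \ref{thm:key} gives $|\cF|-|\cF_0|+|\cG|\le|\cG_0|$.
\end{proof}

\section{Proof of Theorem \ref{thm:general}}

Put $M=[m]$ and $q=m-r+1$. We use one observation twice.

\medskip
\noindent$(*)$\quad \textit{If $X\subseteq[n]$, $|X|\le k$ and $|X\cap M|<q$, then some member of $\cF_1$ is disjoint from $X$.}

\medskip
\noindent Indeed, $M\setminus X$ has at least $r$ points, and any $r$ of them extend to an $a$-subset of $[n]\setminus X$ because $r\le a\le n-k$.

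Applying $(*)$ to the members of $\cG$ shows that $\cG\subseteq\cG_1$. Next let $A\in\cF$. Delete $u-1$ points from $A$, as many as possible of them from $M$, and call the remaining set $X$. Then $|X|=a-u+1\le k$. Since $\cF$ is $u$-intersecting, $X$ meets every member of $\cF_1$, so $|X\cap M|\ge q\ge1$ by $(*)$. In particular all the deleted points came from $M$, and therefore
\[
|A\setminus M|=|X\setminus M|\le k-q .
\]
Moreover, $|B\setminus A|\le a-u<k$ for all $A,B\in\cF$, and $|M\setminus A|\ge q$ whenever $A\notin\cF_1$. Thus Theorem \ref{thm:key} applies to $\cA=\cF\setminus\cF_1$ with $\cR=\cG_1$, and it gives $|\cF|-|\cF_1|+|\cG|\le|\cG_1|$. \hfill$\square$

\end{document}
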